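\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\yr}{Y_{\mathrm{reg}}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
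\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal measures for $L^2$ extension]{Optimal measures for $L^2$ extension\\ from singular subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L^2$ extension; Ohsawa measure; log terminal singularities; rational singularities; inversion of adjunction}

\begin{abstract}
We study which measures on a singular subvariety, of any codimension, allow local $L^2$ extension with a constant independent of the plurisubharmonic weight. On a $\QQ$-Gorenstein subvariety the canonical measure does, although it can be much smaller than the Ohsawa measure. It is the smallest such measure in the Gorenstein case, and the smallest one with divisorial poles in general. In particular, a finite measure of the latter kind exists exactly for klt singularities. If no uniform constant is required, the answer changes, and rational singularities take the place of klt ones. We also prove inversion of adjunction by $L^2$ extension on an arbitrary normal space, with arbitrary plurisubharmonic weights. This answers a question of Koll\'ar which Kim and Seo had answered for manifolds.
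\end{abstract}

\maketitle

\section{Introduction}

The theorem of Ohsawa and Takegoshi \cite{OT} extends a holomorphic function $u$ from a submanifold $Y$ to a function $U$ on the ambient space, with an estimate
\begin{equation}\label{est}
\int_{\Omega'} |U|^2e^{-\vp}\,d\lambda\le C\int_{Y\cap\Omega}|u|^2e^{-\vp}\,d\nu .
\end{equation}
Here $\lambda$ is Lebesgue measure, $\nu$ is the volume of $Y$, and $C$ does not depend on the psh (plurisubharmonic) function $\vp$. When $Y$ is singular, $\nu$ has to be enlarged. The general extension theorems \cite{O}, \cite{GZ2}, \cite{D15} take it to be the Ohsawa measure $dV[\psi]$ of a function $\psi$ with poles along $Y$.

For a hypersurface in a manifold, Kim and Seo \cite{KS} expressed the singularity of $dV[\psi]$ through the different. They showed that $dV[\psi]$ is locally finite exactly when $Y$ has canonical singularities. Building on Guan and Li \cite{GL}, they also showed that otherwise no locally finite measure can replace it in Demailly's theorem. In higher codimension, Kim \cite{K21} described the Ohsawa measure by log canonical centers, and Li \cite{Li} related it to Mather--Jacobian multiplier ideals. Other norms, for normal crossing divisors, are studied in \cite{CP}. These results leave the following open.

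\medskip
\noindent\textbf{Question A.} \emph{Which measures $\nu$ on a singular subvariety satisfy \eqref{est}? Is there a smallest one?}
\medskip

We treat the local form of this question. Let $(Y,0)\subset(\CC^n,0)$ be a reduced germ of pure dimension $d\ge1$. A \emph{measure} on $Y$ will be a positive Borel measure $\nu$ on $\yr$ such that $|g|^2\nu$ is finite near $0$ for some nonzerodivisor $g\in\OO_{Y,0}$. We write $\nu\gtrsim\mu$ if $\nu\ge c\mu$ near $0$ for some $c>0$.

\begin{definition}
We call $\nu$ an \emph{extension measure} if, for every small neighborhood $\Omega\subset\CC^n$ of $0$, there are a neighborhood $\Omega'\subset \Omega$ of $0$ and a constant $C$ with the following property. For all psh $\vp$ on $\Omega$ and all $u\in\OO(Y\cap\Omega)$, some $U\in\OO(\Omega')$ agrees with $u$ on $Y\cap\Omega'$ and satisfies \eqref{est}.

We call $\nu$ a \emph{weak extension measure} if, for every psh germ $\vp$, each $u\in\OO_{Y,0}$ with $|u|^2e^{-\vp}$ integrable for $\nu$ near $0$ is the restriction of a germ in the multiplier ideal $\JJ(\vp)$.
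\end{definition}

\subsection{Extension beyond the Ohsawa measure}
We say that $Y$ is \emph{$1$-Gorenstein} if its dualizing sheaf $\omega_Y$ is invertible. Such a $Y$ need not be normal or Cohen--Macaulay. If $Y$ is $1$-Gorenstein, or normal and $\QQ$-Gorenstein, it has a \emph{canonical measure} $\mu_Y=|\sigma|^{2/m}$, where $\sigma$ generates $mK_Y$. For a hypersurface, $\mu_Y$ is the Ohsawa measure up to a bounded factor. Our first result holds in every codimension.

\begin{theorem}\label{A}
If $Y$ is $1$-Gorenstein, or normal and $\QQ$-Gorenstein, then $\mu_Y$ is an extension measure. More generally, if $Y$ is normal and $\tau\ne0$ is a holomorphic section of $-mK_Y$ on $\yr$, then $|\tau|^{-2/m}$ is an extension measure.
\end{theorem}

The standard Ohsawa measure in codimension $r$, that of $r\log|I_Y|^2$, exceeds $\mu_Y$ by the contribution of the l.c.i.\ defect ideal (cf.\ \cite{E}, \cite{Li}). Theorem~\ref{A} removes this defect. For algebraic weights, inclusions of multiplier ideals in this direction belong to the theory of restriction theorems (cf.\ \cite[\S 9.5]{L}, \cite{T}); the point here is the uniform estimate.

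\subsection{The smallest measure}
A measure is \emph{divisorial} if on some resolution it has zeros and poles, of real orders, along a simple normal crossing (snc) divisor; see \S2. Our main result is the following.

\begin{theorem}\label{B}
Let $\nu$ be a measure on $Y$.
\begin{enumerate}
\item Let $Y$ be $1$-Gorenstein. Then $\nu$ is an extension measure if and only if $\nu\gtrsim\mu_Y$.
\item Let $Y$ be normal and $\QQ$-Gorenstein, $d\ge2$, and $\nu$ divisorial. Then $\nu$ is an extension measure if and only if $\nu\gtrsim\mu_Y$.
\item Let $Y$ be normal and Cohen--Macaulay, $d\ge 2$, and $\nu$ divisorial. Let $\omega_1,\dots,\omega_l$ generate $\omega_Y$. Then $\nu$ is a weak extension measure if and only if $\nu\gtrsim\sum|\omega_j|^2$.
\end{enumerate}
\end{theorem}

So for every hypersurface, canonical or not, the Ohsawa measure is pointwise minimal up to a constant: not even a logarithmic factor can be saved. The criterion of \cite{KS} for finiteness splits into three statements.

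\begin{cor}\label{C}
In cases (1), (2), (3) of Theorem~\ref{B}, respectively:
\begin{enumerate}
\item $Y$ has a finite extension measure if and only if it is normal with canonical singularities;
\item $Y$ has a finite divisorial extension measure if and only if it is klt;
\item $Y$ has a finite divisorial weak extension measure if and only if it has rational singularities.
\end{enumerate}
\end{cor}

\begin{example}
Let $Y\subset\CC^{k+1}$ be the cone over the rational normal curve of degree $k\ge2$, with Euclidean volume $dV_Y$. Put $\nu_s=|x|^{-2s}dV_Y$, which is finite for $s<2$. On the cyclic cover $\CC^2\to Y$, with coordinates $\xi$, we have $|x|\asymp|\xi|^k$ and $dV_Y\asymp|\xi|^{4(k-1)}d\lambda$. Moreover $\mu_Y\asymp d\lambda$ and $\sum|\omega_j|^2\asymp|\xi|^{2(k-2)}d\lambda$. Hence $\nu_s$ is a weak extension measure exactly for $s\ge1$, and an extension measure exactly for $s\ge2-2/k$. The standard Ohsawa measure is $\nu_{k-1}$, which is infinite for $k\ge3$.
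\end{example}

The negative results of \cite{GL} and \cite{KS} use only the finiteness of the left side of the estimate. The example shows that the finiteness of the left side of \eqref{est} cannot give part (2). We use instead a two-parameter family of weights, together with the uniformity of $C$.

\subsection{Inversion of adjunction}
Let $X$ be a normal complex space and $Y\subset X$ a prime divisor. Let $B$ be an effective $\QQ$-divisor, not containing $Y$, such that $K_X+Y+B$ is $\QQ$-Cartier. The following is recorded in \cite{KS}.

\medskip
\noindent\textbf{Question B} (Koll\'ar). \emph{Can inversion of adjunction for $(X,Y+B)$ be proved directly, by $L^2$ extension of a function from $Y$ to $X$?}
\medskip

The answer is yes for smooth $X$ by \cite[Thm.~1.6]{KS}. Kim and Seo expected the same in general, and suggested psh weights as a further application. We settle both points, as well as the log canonical case. If $\sigma$ is a local generator of $m(K_X+Y+B)$, let $\mu_B=|\operatorname{Res}_Y\sigma|^{2/m}$. Write $A(E)$ for the log discrepancy of a prime divisor $E$ over $X$ with respect to $(X,Y+B)$. Write $\ord_E\vp$ for the generic Lelong number, normalized by $\ord_E\log|f|^2=\ord_Ef$.

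\begin{theorem}\label{D}
Let $\vp$ be psh on $X$, let $x\in Y$, and let $E$ be a prime divisor over $X$ whose center contains $x$.
\begin{enumerate}
\item If $e^{-\vp}\mu_B$ is finite near $x$ and $E\neq Y$, then $A(E)>\ord_E\vp$.
\item Suppose that $f\in\OO_{X,x}$ vanishes on no branch of $Y$, and that $|f|^{2\ep}e^{-(1-\ep)\vp}\mu_B$ is finite near $x$ for each $\ep\in(0,1)$. Then $A(E)\ge\ord_E\vp$.
\end{enumerate}
\end{theorem}

For $\vp=0$, the hypotheses say that the normalization of $Y$ with the boundary $\Diff B$ is klt, respectively lc, over $x$. The conclusions are then the theorems of Shokurov and Koll\'ar \cite[\S7]{Ko} and of Kawakita \cite{Ka} (see \cite{F} for complex spaces). Extension theorems on singular spaces have recently been used for a different purpose in \cite{DZ}.

Section 2 collects known results. Section 3 gives sufficient conditions for extension. Sections 4 and 5 give necessary conditions. The main results are proved in Section 6.

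\section{Singularities and measures}

For a meromorphic $m$-canonical form $\theta=f\,(dy_1\wedge\dots\wedge dy_d)^m$, let $|\theta|^{2/m}$ be the measure $|f|^{2/m}d\lambda(y)$. For a section $\tau$ of $-mK_Y$, the measure $|\tau|^{-2/m}$ is that of $\theta=1/\tau$.

A measure $\nu$ is \emph{divisorial} if there are a projective resolution $\pi:Y'\to Y$, an snc divisor $\sum E_i$ and real numbers $\nu_i$ such that, locally on $Y'$ and up to bounded factors,
\[
\nu\asymp\prod|y_i|^{2\nu_i}d\lambda,\qquad E_i=(y_i=0).
\]
The measures $\mu_Y$, $|\tau|^{-2/m}$ and $\sum|\omega_j|^2$ are divisorial. For normal $\QQ$-Gorenstein $Y$, the measure $\mu_Y$ is finite if and only if $Y$ is klt. A normal Cohen--Macaulay $Y$ has rational singularities if and only if $\pi_*\omega_{Y'}=\omega_Y$, that is, if and only if $\sum|\omega_j|^2$ is finite (cf.\ \cite{Ko}).

We regard sections of $\omega_Y$ as meromorphic $d$-forms \cite{Ba}. They include all $L^2$ holomorphic $d$-forms on a dense Zariski open set. Their traces under finite maps to $\CC^d$ are holomorphic. For normal $Y$ they are just the holomorphic $d$-forms on $\yr$.

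We use the following form of the Ohsawa--Takegoshi--Manivel theorem \cite{M}, \cite{D00}.

\begin{theorem}\label{OT}
Let $W$ be a Stein manifold and $s:W\to\CC^k$ a bounded holomorphic map of rank $k$ along $Z=s^{-1}(0)$. Let $\mu$ be a measure on $W$ which is locally $e^{-\chi}d\lambda$ with $\chi$ psh. Let $\mu_Z$ be the quotient of $\mu$ by $|ds_1\wedge\dots\wedge ds_k|^2$ along $Z$. Then each $f\in\OO(Z)$ has an extension $F\in\OO(W)$ with $\int_W|F|^2d\mu\le C\int_Z|f|^2d\mu_Z$, where $C$ depends only on $k$ and $\sup|s|$.
\end{theorem}

\begin{remark}\label{graph}
A (weak) extension measure remains one if we re-embed $Y$ in $\CC^{n+k}$ by adjoining $k$ elements of the maximal ideal $\mfm\subset\OO_{Y,0}$ as coordinates. Indeed, after a change of coordinates $Y\subset\CC^n\times\{0\}$. One extends first to $\CC^n\times\{0\}$ and then applies Theorem~\ref{OT}.
\end{remark}

We also use the strong openness theorem \cite{GZ1}. On a manifold, if $F$ is holomorphic, $\vp$ and $\chi\not\equiv-\infty$ are psh, and $|F|^2e^{-\vp}$ is integrable near a point, then so is $|F|^2e^{-\vp-\ep\chi}$ for small $\ep>0$.

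\section{Sufficient conditions for extension}

The subvariety $Y$ may be far from a complete intersection, but the graph of $\yr\to\CC^n$ is one. Passing to a diagonal is the idea behind the subadditivity theorem \cite{DEL}; see also \cite{Be}.

\begin{prop}\label{suff}
Let $\mu$ be a measure on $Y$ which is locally $e^{-\chi}d\lambda$ on $\yr$, with $\chi$ psh. Assume that, on every open subset of $Y$, each $L^2(\mu)$ holomorphic function defined off a nowhere dense analytic set extends to a section of $\OO_Y$. Then $\mu$ is an extension measure.
\end{prop}

\begin{proof}
Take small balls $B_2\Subset B_1\Subset B_0\subset\Omega$ centered at $0$. Choose $g\in\OO(B_0)$ vanishing on the singular locus of $Y$ but on no component of $Y\cap B_0$. Then $M=(Y\cap B_0)\setminus(g=0)$ is a Stein manifold. Apply Theorem~\ref{OT} on $M\times B_0$, with the measure $\mu\otimes e^{-\vp}\lambda$ and the map $s(y,x)=x-y$. This gives a holomorphic $F$ with $F(y,y)=u(y)$ and
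\begin{equation}\label{prod}
\int_{B_0}\|F(\cdot,x)\|_H^2\,e^{-\vp(x)}d\lambda(x)\le C\int_M|u|^2e^{-\vp}d\mu .
\end{equation}
Here $H$ is the Hilbert space of $L^2(\mu)$ holomorphic functions on $M$. Since $\vp$ is locally bounded above, $x\mapsto F(\cdot,x)$ is a holomorphic map into $H$.

Let $A^2(B_1)$ be the unweighted Bergman space. The pairs $(f,G)\in H\oplus A^2(B_1)$ with $f=G$ on $M\cap B_1$ form a closed subspace. It projects onto $H$, by the assumption and Cartan's Theorem B. So there is a bounded linear extension operator $T:H\to A^2(B_1)$, which does not depend on $\vp$. Put
\[
U(x)=\bigl(TF(\cdot,x)\bigr)(x),\qquad x\in B_2 .
\]
This function is holomorphic, and $U(x)=F(x,x)=u(x)$ for $x\in M\cap B_2$. Also $|U(x)|\le C\|F(\cdot,x)\|_H$ on $B_2$. Now \eqref{prod} gives \eqref{est}.
\end{proof}

\begin{prop}\label{CM}
If $Y$ is normal and Cohen--Macaulay, then $\sum|\omega_j|^2$ is a weak extension measure.
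\end{prop}

\begin{proof}
Write $X=(\CC^n,0)$ and $r=n-d$. Suppose that $u\neq0$ and that each $|u\omega_j|^2e^{-\vp}$ has finite mass.

\step{1} We reduce to analytic singularities. Let $\mfa=\JJ(k\vp)$ with $k\geq 2$, and let $|\mfa|^2$ be the sum of the squared moduli of a set of generators. Young's inequality gives
\[
e^{-\vp}\le|\mfa|^2e^{-k\vp}+|\mfa|^{-2/(k-1)} .
\]
Hence $J:=\JJ(\mfa^{1/(k-1)})\subset\JJ(\vp)$. On the other hand $e^{k\vp}\le C|\mfa|^2$ near $0$, by Demailly's approximation theorem \cite{D92}. Strong openness on a resolution of $Y$ therefore shows that, for large $k$, each $|u\omega_j|^2|\mfa|^{-2/(k-1)}$ has finite mass. It suffices to prove $u\in J\OO_Y$.

\step{2} Let $\pi:X'\to X$ be a projective log resolution of $\mfa$ which is an isomorphism at a general point of $Y$, and on which the strict transform $Y'$ is smooth. Write $\mfa\OO_{X'}=\OO(-G)$ and $G_0=\lfloor G/(k-1)\rfloor$. By Step 1,
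\[
u\,\omega_Y\subset\mathcal K:=\pi_*\omega_{Y'}(-G_0)\subset\omega_Y .
\]
The Gysin morphism $\omega_{Y'}\to\omega_{X'}[r]$ can be twisted by $\OO(-G_0)$. By local vanishing (\cite[\S9.4]{L}, and \cite{N} for complex spaces), $R\pi_*\omega_{X'}(-G_0)=J\omega_X$. Pushing forward, we get a morphism $\mathcal K\to J\omega_X[r]$ in the derived category.

Its composite with $J\omega_X[r]\to\omega_X[r]$ is the restriction of the Gysin morphism $t:\omega_Y\to\omega_X[r]$. Indeed, $\Ext^r(\mathcal K,\omega_X)=\Hom(\mathcal K,\omega_Y)$ is torsion free on $Y$, and the two morphisms agree at a general point. Consequently $ut$ lies in the image of
\[
\Ext^r(\omega_Y,J\omega_X)\longrightarrow\Ext^r(\omega_Y,\omega_X)=\OO_Y\cdot t .
\]
As $\omega_Y$ has projective dimension $r$ over $\OO_{X,0}$, the functor $\Ext^r(\omega_Y,\cdot)$ is right exact. So this image is $J\OO_Y\cdot t$, and $u\in J\OO_Y$.
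\end{proof}

\section{Traces and residues}

We begin with a pointwise lower bound. It uses weights that concentrate near a point, a device familiar from converses to $L^2$ theorems \cite{DNWZ}.

\begin{prop}\label{point}
If $\nu$ is an extension measure, then $\nu\gtrsim|\omega|^2$ for every $\omega\in\omega_{Y,0}$.
\end{prop}

\begin{proof}
Choose coordinates $(z,w)\in\CC^d\times\CC^{n-d}$ and a small polydisc $\Omega=\Delta_1\times\Delta_2$ such that $z:Y\cap\Omega\to\Delta_1$ is finite and proper, with fiber $\{0\}$ over $0$. We may assume that $|g|^2\nu$ is finite on $Y\cap \Omega$ for a nonzerodivisor $g$. We may also assume that $\Omega'=\Delta_1'\times\Delta_2'$ contains all of $Y\cap\Omega$ over $\Delta_1'$.

The map $V\mapsto\Tr_z(V(w)\omega)/dz$ from $A^2(\Delta_2')$ to $\OO(\Delta_1')$ has closed graph, since off the branch locus it is a finite sum of point evaluations. It is therefore continuous. Thus, for $\zeta\in\frac12\Delta_1'$ off the branch locus and $U\in\OO(\Omega')$,
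\begin{equation}\label{tr}
\Bigl|\sum_{y\in Y,\ z(y)=\zeta}U(y)\frac{\omega}{dz}(y)\Bigr|^2\le C\int_{\Delta_2'}|U(\zeta,w)|^2d\lambda(w).
\end{equation}

Let $u$ be $g$ times a polynomial with coefficients in $\QQ(i)$. Extend it with the weight
\[
e^{-\vp}=\ep^2(|z-\zeta|^2+\ep^2)^{-d-1}.
\]
By the submean inequality on $|z-\zeta|<\ep$, the right side of \eqref{tr} is at most a constant times the left side of \eqref{est}.

Up to a constant, $e^{-\vp}$ is an approximate identity on $\CC^d$. Let $f|dz|^2$ be the absolutely continuous part of $\nu$. Letting $\ep\to0$ and applying Lebesgue's differentiation theorem to the finite measure $z_*(|u|^2\nu)$, we find for almost every $\zeta$
\[
\Bigl|\sum_{z(y)=\zeta}u(y)\frac{\omega}{dz}(y)\Bigr|^2\le C\sum_{z(y)=\zeta}|u(y)|^2f(y).
\]
The constant is independent of $u$ and $\zeta$. There are countably many $u$, and their values on a general fiber are dense among all tuples. Hence $|\omega/dz|^2\le Cf$ almost everywhere near $0$.
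\end{proof}

The next lemma turns the failure of a lower bound into the failure of a division problem. It is in the spirit of the criteria for rational singularities by parameter ideals \cite{LT}. The use of division to obstruct extension comes from \cite{GL}. We write $z'=(z_2,\dots,z_d)$.

\begin{lemma}\label{test}
Let $Y$ be normal with $d\ge2$, and let $\nu$ be divisorial. Let $\theta$ be a holomorphic $m$-canonical form on $\yr$ for which $\nu\gtrsim|\theta|^{2/m}$ fails. Then there are a reduced divisor $D\ni0$, functions $a,z_2,\dots,z_d\in\mfm$ and $u\in\OO_{Y,0}$, and numbers $p,q>0$, such that:
\begin{enumerate}
\item[(a)] $a$ vanishes to order exactly $m$ along each component of $D$;
\item[(b)] $u\notin I_D+(z_2,\dots,z_d)$;
\item[(c)] the numbers $\alpha=1/(mp)$ and $\beta=(d-1)/q$ satisfy $\alpha+\beta<1<2\alpha+\beta$;
\item[(d)] for each $t\in(1-\beta,1]$ and each nonzero $b\in\OO_{Y,0}$, there is $\eta_0>0$ such that
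\[
|u|^2\,|b|^{-2\eta_0}\,(|a|^p+|z'|^q)^{-2t}\,|z'|^{-2q(1-t)}
\]
is integrable for $\nu$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1} \emph{A resolution.} Let $\gamma_1,\dots,\gamma_l$ generate the reflexive sheaf $\OO_Y(-K_Y)$. Choose a projective resolution $\pi:Y'\to Y$ and an snc divisor $\sum E_i$ containing the exceptional locus, such that $\pi^{-1}(0)$ is a union of some $E_i$ and
\[
\nu\asymp\prod|y_i|^{2\nu_i}d\lambda,\qquad|\theta|^{2/m}\asymp\prod|y_i|^{2\theta_i}d\lambda .
\]
We also require that the $\gamma_j$ generate an invertible sheaf $\OO(-K_{Y'}-\sum l_iE_i)$.

By hypothesis $\nu_i>\theta_i$ for some $E_i$ meeting $\pi^{-1}(0)$. Blow up a point of $E_i\cap\pi^{-1}(0)$, and then repeatedly blow up the intersection of the newest divisor with the strict transform of $E_i$. Each step adds $\nu_i-\theta_i$ to the difference of the orders. So we may assume that $\nu_0>\theta_0$ for a divisor $E_0\subset\pi^{-1}(0)$.

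Write $Y'$ as the blow-up of an ideal $\mathfrak b$, and put $\mfa=\mathfrak b+\mfm^{s}$ with $s$ large. Then $\mfa$ is $\mfm$-primary, and its generators define a map which is injective on a dense Zariski open subset of $E_0$. After further blow-ups away from the general point of $E_0$, we have $\mfa\OO_{Y'}=\OO(-\sum k_iE_i)$ with $k_0>0$.

\step{2} \emph{The functions.} Fix an integer $N\ge\max_i|l_i|$, to be enlarged in Step 4. For all large $M$ there is $u\in\OO_{Y,0}$ with
\begin{equation}\label{ordu}
\ord_{E_0}u=dMk_0+l_0-1,\qquad \ord_{E_i}u\ge dMk_i+N\quad(i\ne0).
\end{equation}
To see this, consider the map from $Y'$ to the normalized blow-up of $\mfa$. It is an isomorphism over the general point of the image of $E_0$. The direct image of $\OO(-(l_0-1)E_0-N\sum_{i\neq0}E_i)$, twisted by $\OO(dM)$, is generated by sections for large $M$. A general section satisfies \eqref{ordu}. It is holomorphic on $Y'$, hence on $Y$.

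Let $V$ be the span of the monomials of degree $M$ in the generators of $\mfa$. Choose general $\gamma\in\sum_j\gamma_jV$ and general $z_2,\dots,z_d\in V$. Let $H_1,\dots,H_d$ be the moving parts of their divisors on $Y'$. These are general members of base point free systems, so $\sum E_i+\sum H_j$ is snc near $\pi^{-1}(0)$. In particular the $H_j$ have no common point there.

The smooth curve $T=H_1\cap\dots\cap H_{d-1}$ meets $\pi^{-1}(0)$ transversally, at general points of the $E_i$. It meets $E_0$, because the $H_j|_{E_0}$ are nef and big. Put
\[
D=\pi(H_1)=\dv_Y\gamma,\qquad a=\theta\gamma^m .
\]
Then (a) holds. The curve $H_2\cap\dots\cap H_d$ meets the zero set of $a$ only in isolated points. So $z=(z_1,z'):=(a,z')$ is a finite map germ $Y\to\CC^d$.

\step{3} \emph{Proof of (b).} For $g\in\OO_{Y,0}$, the form $g/\gamma$ has at most simple poles along $D\subset(z_1=0)$, and no other poles on $\yr$. Therefore
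\[
\Tr_z(g/\gamma)=f_g\,dz/z_1
\]
with $f_g$ holomorphic. This is checked in codimension one, where $z$ is locally a power map in one variable. If $g\in I_D$, then $z_1$ divides $f_g$. Since the trace is $\OO_{\CC^d}$-linear, $f_g(0)=0$ for all $g\in I_D+(z')$.

We compute $f_u$ at $(0,\dots,0,\zeta)$ for small $\zeta\ne0$. Points of the fiber outside $D$ contribute holomorphic forms to the trace, hence nothing to this value. The other points lie on $T$. Near each of them there are coordinates $(y,z')$ with $a=y^m$. If $u/\gamma=h\,(dy/y)\wedge dz'$ there, the point contributes $h(0,z')$. It follows that, up to sign, $f_u(0)$ is the sum of the residues, at the points of $T\cap\pi^{-1}(0)$, of the Poincar\'e residue along $T$ of
\[
u/(\gamma z_2\cdots z_d).
\]
By \eqref{ordu}, this form has a simple pole along $E_0$ and no pole along the other $E_i$. Hence
\[
f_u(0)=\sum_{P\in T\cap E_0}\frac{r_P}{\ell_P(z_d)},
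\]
where $\ell_P\in V^*$ is evaluation at $P$, and $r_P\neq0$ is independent of $z_d$. By Step 1, the $\ell_P$ are pairwise non-proportional. So the sum is a nonzero rational function on $V$, and $f_u(0)\ne0$ for general $z_d$.

\step{4} \emph{Proof of (c) and (d).} We have $\ord_{E_i}a=m(Mk_i+l_i+\theta_i)$. Fix $0<\ep<\nu_0-\theta_0$, and define $p,q$ by
\[
p\ord_{E_0}a=qMk_0=w_0:=dMk_0+l_0+\theta_0+\ep .
\]
Then $\alpha+\beta=1-\ep/w_0$. Both $mp$ and $q$ are $d+O(1/M)$, so (c) holds for large $M$. Moreover
\[
w_i:=\max(p\ord_{E_i}a,\ qMk_i)=dMk_i+O(1),
\]
with a bound independent of $M$ and $N$.

Let $h_j$ be a local equation of $H_j$, and $h'=(h_2,\dots,h_d)$. The $h_j$ have no common zero, so locally
\[
|a|^p+|z'|^q\gtrsim\prod|y_i|^{w_i},\qquad |z'|^q\gtrsim|h'|^q\prod|y_i|^{w_i}.
\]
Omit for a moment the factor involving $b$. The density on $Y'$ of the measure in (d) is then bounded by a constant times
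\[
|h'|^{-2q(1-t)}\prod|y_i|^{2(\ord_{E_i}u+\nu_i-w_i)} .
\]
For $i=0$ the number in parentheses is $-1+\nu_0-\theta_0-\ep>-1$. For $i\ne0$ it exceeds $-1$, provided $N$ was chosen large. Finally $q(1-t)<d-1$. By the snc condition, the density is in $L^{1+\delta}$ for some $\delta>0$. H\"older's inequality gives (d).
\end{proof}

\section{Uniform estimates and pluricanonical forms}

\begin{theorem}\label{pluri}
Let $Y$ be normal with $d\ge2$, and let $\nu$ be a divisorial extension measure. Then $\nu\gtrsim|\theta|^{2/m}$ for every $m\ge1$ and every holomorphic $m$-canonical form $\theta$ on $\yr$.
\end{theorem}

On $\CC^n$, the weight $|a|^{-2/m}$ imposes no vanishing when $m\geq 2$. It does impose vanishing on a hypersurface $ab=ec^m$, where $a$ has a zero of order $m$. We will place $Y$ in such a hypersurface and concentrate the weight along two small perturbations of it.

\begin{proof}
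Suppose not. Replacing $\theta$ by $\theta^2$, we may assume $m\ge2$. Take the data of Lemma~\ref{test}. We will show that $u\in I_D+(z')$, contradicting (b).

\step{1} \emph{Coordinates.} Choose $c\in I_D$ of order one along each component of $D$. Choose $e\in\mfm$, vanishing on no component of $D$, such that $b=ec^m/a$ belongs to $\mfm$. This is possible by (a) and normality. Then $b$ is a nonzerodivisor modulo $I_D$.

By Remark~\ref{graph}, we may assume that $a,b,c,e,z_2,\dots,z_d$ are among the coordinates of $\CC^n$. Thus
\[
Y\subset(ab=ec^m),\qquad D\subset(a=c=0).
\]

By (c) we can fix $t$ with $1-\beta<t<\min(1,2\alpha)$. Then $pt<2/m\le1$. Let $\eta_0$ be given by (d). Take a small polydisc $\Omega$ on which the integral in (d) is finite. We may assume that $\Omega'$ is a polydisc of radius $3r$.

Since $pt<1$, the mean of $|a+\rho|^{-2pt}$ over any annulus $R<|\rho|<2R$ is at most $C|a|^{-2pt}$, with $C$ independent of $a$ and $R$. Hence the mean of $(|a+\rho|^p+|z'|^q)^{-2}$ is at most
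\[
C(|a|^p+|z'|^q)^{-2t}|z'|^{-2q(1-t)} .
\]
By (d) and Fubini's theorem, there is a sequence of nonzero complex numbers $\rho\to0$ along which
\begin{equation}\label{rho}
\int_{Y\cap\Omega}|u|^2|b|^{-2\eta_0}(|a+\rho|^p+|z'|^q)^{-2}d\nu\le C .
\end{equation}
From now on $\rho$ is a small term of this sequence, and $0<\eta<\min(\eta_0,p,1)$. Constants denoted by $C$ depend on neither $\rho$ nor $\eta$.

\step{2} \emph{The weight.} Put
\[
Q_1=\frac{(a+\rho)b-ec^m}{\rho},\qquad Q_2=Q_1+1,
\]
and define the psh function
\begin{align*}
\vp={}&(1-\eta+\eta\alpha)\log|Q_1|^2+(1-\eta+\eta\beta)\log|Q_2|^2\\
&+\eta\log\bigl(|a+\rho|^{2p/\eta}|Q_2|^2+|z'|^{2q/\eta}|Q_1|^2\bigr).
\end{align*}
On $Y$ we have $Q_1=b$ and $Q_2=1+b$, with $|b|\le\frac12$. So on $Y$
\[
|b(1+b)u|^2e^{-\vp}\le C|u|^2|b|^{-2\eta}(|a+\rho|^p+|z'|^q)^{-2}.
\]
By \eqref{rho} and the hypothesis, $b(1+b)u$ has an extension $U=U_{\eta,\rho}$ with
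\begin{equation}\label{Ubd}
\int_{\Omega'}|U|^2e^{-\vp}d\lambda\le C .
\end{equation}

\step{3} \emph{$U$ vanishes on $(a+\rho=c=0)$ and on $(Q_2=z'=0)$.} In this step the implicit constants may depend on $\rho$ and $\eta$.

Near a point of the first set with $b\ne0$, we can use $Q_1$ as a coordinate in place of $a$. Consider the region $|Q_1|\le|c|^{mp/\eta}$. There $|a+\rho|\lesssim|c|^m$, because $p\ge\eta$. Hence
\[
e^{-\vp}\gtrsim|Q_1|^{-2+2\eta(1-\alpha)}|c|^{-2mp}.
\]
Integrating in $Q_1$ over the region gives a constant times $|c|^{-2mp\alpha}=|c|^{-2}$. So $e^{-\vp}$ is not integrable at the point, and $U$ vanishes there. Such points are dense in the first set.

The hypersurface $Q_2=0$ is smooth, since $dQ_1=0$ implies $Q_1=0$. Also $Q_2$ does not involve $z'$. So $Q_2,z_2,\dots,z_d$ are part of a coordinate system near any point of the second set. On the region $|Q_2|\le|z'|^{q/\eta}$ we have
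\[
e^{-\vp}\gtrsim|Q_2|^{-2+2\eta(1-\beta)}|z'|^{-2q}.
\]
Integrating in $Q_2$ gives a constant times $|z'|^{-2q\beta}=|z'|^{-2(d-1)}$, which is again not integrable.

\step{4} \emph{Two estimates.} Let $\kappa=\eta(1-\alpha-\beta)>0$. We claim that, on the polydisc of radius $r$,
\begin{align}
|U|&\le C|\rho|^\kappa&&\text{on }(a=c=z'=0),\label{e1}\\
|U|&\le C\sqrt\eta&&\text{on }(a=c=b=0).\label{e2}
\end{align}

On $\Omega$ we have $|Q_j|\le C/|\rho|$. The three coefficients in $\vp$ add up to $2-\kappa$, so $e^{\vp}\le C|\rho|^{-2(2-\kappa)}$. By \eqref{Ubd}, $|U|\le C|\rho|^{\kappa-2}$ on the polydisc of radius $2r$. On the subspace $(c=z'=0)$, Step 3 shows that $U$ vanishes along two disjoint smooth hypersurfaces, so there
\[
U=(a+\rho)\bigl((a+\rho)b+\rho\bigr)G
\]
with $G$ holomorphic. The factor in front of $G$ is bounded below on $|a|=|b|=r$. The maximum principle gives $|G|\le C|\rho|^{\kappa-2}$. At $a=0$ we get $U=\rho^2(1+b)G$, which proves \eqref{e1}.

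For \eqref{e2}, consider a point with $b=c=0$ and $|a|=r$, whose other coordinates have modulus at most $r$. Use $Q_1$ as a coordinate in place of $b$; the real Jacobian is comparable to $|\rho|^2$. The product of the disc $|Q_1|<1$ with a polydisc of fixed small radius in the other variables lies in $\Omega'$. On this product $e^{-\vp}\ge C^{-1}|Q_1|^{-2+2\eta}$, and
\[
\int_{|Q_1|<1}|Q_1|^{-2+2\eta}d\lambda=\pi/\eta .
\]
The submean inequality and \eqref{Ubd} give $|U|\le C\sqrt\eta/|\rho|$ at the point. By Step 3, $U/(a+\rho)$ is holomorphic on $(b=c=0)$. It is bounded by $C\sqrt\eta/|\rho|$ for $|a|=r$, hence also for $a=0$. This is \eqref{e2}.

\step{5} \emph{Conclusion.} Let $f=U|_{a=c=0}$, viewed as a function on the polydisc of radius $r$ which is independent of $a$ and $c$. View its further restrictions in the same way. Then $f=b(1+b)u$ on $D$, and
\[
f-f|_{b=0}-f|_{z'=0}+f|_{b=z'=0}\in b\cdot(z').
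\]
By \eqref{e1} and \eqref{e2}, the last three terms are bounded by $C(\sqrt\eta+|\rho|^\kappa)$. Choosing first $\eta$ and then $\rho$, we make this bound as small as we wish.

So a fixed holomorphic extension of $b(1+b)u$ is a uniform limit, on a fixed neighborhood of $0$, of functions whose germs lie in $I_D+b\cdot(z')$. Here $I_D$ is taken in $\OO_{\CC^n,0}$. Ideals of this ring are closed under such limits, by Krull's intersection theorem. Thus $b(1+b)u\in I_D+b\cdot(z')$. Since $b$ is a nonzerodivisor modulo $I_D$ and $1+b$ is a unit, $u\in I_D+(z')$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
We check the assumptions of Proposition~\ref{suff}. Let $Y$ be normal. The measure $|\tau|^{-2/m}$ has psh local weights on $\yr$, and its local densities are bounded below. An $L^2$ holomorphic function therefore extends to $\yr$, and then to $Y$ by normality. Taking $\tau=1/\sigma$ covers the $\QQ$-Gorenstein case.

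Let $\omega_Y=\OO_Y\,\omega$. Then $\mu_Y=|\omega|^2$ has pluriharmonic local weights. If $f$ is $L^2$ and holomorphic on a dense Zariski open set, then $f\omega$ is a section of $\omega_Y$. So $f$ is a section of $\OO_Y$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
A measure dominating a (weak) extension measure is one itself. So sufficiency follows from Theorem~\ref{A} and Proposition~\ref{CM}. Necessity in (1) is Proposition~\ref{point}. Necessity in (2) is Theorem~\ref{pluri} with $\theta=\sigma$.

For necessity in (3), suppose that $\nu\gtrsim|\omega_j|^2$ fails for some $j$. Apply Lemma~\ref{test} with $m=1$ and $\theta=\omega_j$. By Remark~\ref{graph}, we may take $a,z_2,\dots,z_d$ as coordinates. Put $\vp=2\log(|a|^p+|z'|^q)$. Since $1/p+(d-1)/q<1$, the function $e^{-\vp}$ is not integrable at any point of $(a=z'=0)$. Thus $\JJ(\vp)\subset(a,z')$. By (d) with $t=1$, a weak extension measure would give $u\in(a,z')\subset I_D+(z')$. This contradicts (b).
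\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C}}]
By Theorem~\ref{B}, in each case we are asking whether the smallest measure is finite. Parts (2) and (3) follow from \S2. In (1), if $\mu_Y$ is finite, then bounded holomorphic functions on $\yr$ are $L^2$. They lie in $\OO_Y$ by the proof of Theorem~\ref{A}, so $Y$ is normal. For normal $Y$ of index one, klt is the same as canonical.
\end{proof}

\begin{remark}
We have not determined the extension measures of a normal $Y$ which is not $\QQ$-Gorenstein. If $(Y,\Delta)$ is klt for some $\Delta\ge0$, then Theorem~\ref{A} gives a finite divisorial extension measure. Conversely, by Theorem~\ref{pluri}, such a measure forces every holomorphic $m$-canonical form on $\yr$ to be $L^{2/m}$. We do not know whether it forces the existence of $\Delta$. Nor do we know whether ``divisorial'' can be dropped from Theorem~\ref{B}(2).
\end{remark}

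\begin{proof}[\textbf{Proof of Theorem~\ref{D}}]
Fix a smooth model on which $E$ is a divisor, and a point $x'\in E$ over $x$. Orders of germs at $x$ are taken along a branch of $E$ at $x'$.

\step{1} Let $\chi$ be a psh germ and $u\in\OO_{X,x}$, with $|u|^2e^{-\chi}\mu_B$ finite near $x$. We claim that there is $U\in u+I_Y$ with
\begin{equation}\label{ordU}
\ord_EU+A(E)\ge\ord_E\chi .
\end{equation}
Replace $X$ by a small Stein neighborhood of $x$. Let $\psi=\log\sum|g_i|^2\le0$, where the $g_i$ generate $I_Y$. Choose $h\in\OO(X)$ vanishing on $X_{\rm sing}\cup Y_{\rm sing}\cup\operatorname{Supp}B$ but on no component of $Y$. Then $X^\circ=X\setminus(h=0)$ is a Stein manifold, in which $Y^\circ=Y\cap X^\circ$ is a smooth hypersurface.

The volume form $e^{\psi}|\sigma|^{2/m}$ is smooth and positive on $X^\circ$. It defines a metric on $-K_{X^\circ}$ whose curvature $\Theta$ satisfies $\Theta+i\partial\bar\partial\psi=2\pi[Y^\circ]$. Since $\psi$ is psh, $\Theta+\alpha\, i\partial\bar\partial\psi\ge0$ for $\alpha\in[1,2]$. This is the curvature condition in Demailly's extension theorem \cite[Thm.~2.8, Rem.~2.9]{D15}. The Ohsawa measure of $\psi$ for this volume form is a constant multiple of $\mu_B$, by integration in polar coordinates normal to $Y^\circ$. That theorem gives $U\in\OO(X^\circ)$, equal to $u$ on $Y^\circ$, with
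\[
\int_{X^\circ}\frac{|U|^2e^{-\chi}}{1+\psi^2}\,|\sigma|^{2/m}\le C\int_{Y^\circ}|u|^2e^{-\chi}d\mu_B<\infty .
\]
Since $B\ge0$, the function $U$ is locally $L^2$ on $X_{\rm reg}\setminus Y$, so it extends there. The remaining set has codimension at least two, and $U$ extends to $X$ by normality.

Near a general point of $E=(y=0)$, the integrand is bounded below by a constant times
\[
|y|^{2(\ord_EU+A(E)-1-\ord_E\chi)}\,(\log|y|)^{-2}.
\]
Its integrability gives \eqref{ordU}.

\step{2} \emph{Proof of (1).} Since $X$ is normal and $E\ne Y$, the center of $E$ contains no branch of $Y$. Choose $g\in\OO_{X,x}$ vanishing on this center but on no branch of $Y$. By strong openness on a resolution of $Y$, the measure $|g|^{-2\ep}e^{-\vp}\mu_B$ is finite near $x$ for small $\ep>0$. (To apply it, write the density of $\mu_B$ as a quotient $|F|^2e^{-\chi_0}$, with $F$ a monomial and $\chi_0$ psh.) Apply Step 1 with $u=1$ and $\chi=\vp+\ep\log|g|^2$. The extension $U$ is a unit at $x$. So
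\[
A(E)\ge\ord_E\vp+\ep\ord_Eg>\ord_E\vp .
\]

\step{3} \emph{Proof of (2).} We use an analytic form of Kawakita's iteration \cite{Ka}. The same change of weight occurs in the $L^{2/m}$ extension theorem of Berndtsson and P\u aun \cite{BP}.

Suppose that $\ord_E\vp>A(E)$. Then there is $\delta>0$ with $(1-\ep)\ord_E\vp-A(E)\ge\delta$ for all small $\ep>0$. Put $U_0=f$. Given $U_k\in f+I_Y$, apply Step 1 with
\[
u=f,\qquad\chi=(1-\ep)(\vp+\log|U_k|^2).
\]
This is allowed because $|f|^2e^{-\chi}=|f|^{2\ep}e^{-(1-\ep)\vp}$ on $Y$. We obtain $U_{k+1}\in f+I_Y$ with
\[
\ord_EU_{k+1}\ge(1-\ep)\ord_EU_k+\delta .
\]
Hence $\liminf_k\ord_EU_k\ge\delta/\ep$. As $\ep$ is arbitrary, $f+I_Y$ contains germs of arbitrarily large order along $E$.

By Izumi's theorem \cite{I}, the multiplicity at $x'$ of the pullback of a germ is bounded by a linear function of its $\mfm_x$-adic order. So $f\in I_Y+\mfm_x^N$ for every $N$. Krull's theorem gives $f\in I_Y$, a contradiction.
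\end{proof}

\end{document}
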